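\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[utf8]{inputenc}
\newcommand{\mgut}{M_{\mathrm{GUT}}}
\newcommand{\GeV}{~\mathrm{GeV}}
\newcommand{\Tr}{\mathrm{Tr}\,}
\title{\textbf{Closing the heavy regime of the leptoquark mechanism of neutrino mass in non-renormalizable grand unification}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the non-renormalizable SU(5) model with additional scalars in the \textbf{10} and \textbf{35} representations, the one-loop neutrino mass has been used to limit the leptoquark masses to $2.5\times10^{15}$ GeV. Reaching this limit takes a cubic scalar coupling that destroys the electroweak vacuum. We show that a long-lived vacuum bounds the logarithmic mean $\ell$ of the two masses, for every flavor structure and mass ratio. For a stable vacuum the bound is optimal to 2\%. Couplings no larger than $\sqrt{4\pi}$ give $\ell<1.8\times10^{13}$ GeV. If the model is perturbative up to the unification scale, with the Yukawa couplings of the fundamental Higgs representation at most $1/\sqrt2$, then $\ell<1.8\times10^{12}$ GeV. For a cutoff at least ten times the adjoint expectation value this becomes $\ell<8\times10^{11}$ GeV. The lighter leptoquark then lies below $8\times10^{11}$ GeV and the heavier below $1.9\times10^{13}$ GeV. This closes, for this model, the previously proposed window in which both masses exceed $10^{12}$ GeV.
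\end{abstract}

\section{Introduction}\label{intro}
The Georgi-Glashow (GG) model \cite{GG} must be extended before it can describe fermion masses and the measured gauge couplings. Operators of dimension five repair its charged fermion spectrum \cite{EG}. For neutrinos, an economical option is the leptoquark mechanism \cite{Mahanta,AHK}, in which two mixed scalar leptoquarks and a down-type quark run in a loop. One of the two, $S_1^*$, is already the SU(5) partner of the Higgs doublet. The other, $\widetilde R_2$, can be placed in a scalar \textbf{10}.

Since $S_1^*$ mediates proton decay, it matters how heavy these particles can be. Dor\v{s}ner, Fajfer and Ko\v{s}nik \cite{DFK} proposed a heavy regime with both masses between $10^{12}$ GeV and roughly $5\times10^{13}$ GeV. Do\u{g}an \cite{Dogan} built a complete model, with a scalar \textbf{35} added for unification, and obtained the upper limit $2.5\times10^{15}$ GeV. The opposite regime, with light leptoquarks and diquark couplings tuned to zero, was developed in \cite{DS,DMS}. There are also order of magnitude estimates for whole classes of radiative models \cite{HS,BGHS}, in which the couplings, and cubic couplings in units of the mass, are taken to be of order one. For the present loop this prescription points to about $10^{11}$ GeV. It does not exclude heavier leptoquarks, because it assumes the size of the cubic coupling.

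The limits of \cite{DFK,Dogan} take that coupling to be of the order of the unification scale $\mgut$, far above the leptoquark masses. Large cubic couplings are known to destabilize the electroweak (EW) vacuum, in supersymmetry \cite{FJR,KLS} and in models with charged scalars that generate neutrino mass \cite{BM,BF}. It is also well known that perturbativity up to a high scale restricts low-energy couplings \cite{CMPP}; applications to neutrino mass models and leptoquarks include \cite{BM,BJK}. We combine these two ideas into an inequality that covers all Yukawa matrices and all quartic potentials at once, and that allows the vacuum to be metastable. To our knowledge no such inequality has been derived for the leptoquark mechanism.

The article is organized as follows. Section~\ref{neutrino} derives the general bound, Eq.~(\ref{major}), and shows that it is nearly attained. Section~\ref{unification} imposes perturbativity up to $\mgut$. Section~\ref{charged} uses the charged fermion masses to reach our strongest bound, Eq.~(\ref{final}). Section~\ref{conclusion} concludes. The appendices contain the renormalization group inequalities and an extension to any number of leptoquarks.

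\section{Neutrino Majorana mass matrix}\label{neutrino}
We abbreviate $S\equiv S_1^*=(3,1,-1/3)\subset{\bf 5}_H$ and $R\equiv\widetilde R_2=(3,2,1/6)\subset{\bf 10}_S$. In terms of left-handed fermions, the most general Yukawa interactions of $S$, $R$ and the Higgs doublet $H$ are
\begin{align}\label{yukawa}
-\mathcal L_Y={}&Y_u\,Qu^cH+Y_d\,Qd^cH^\dagger+Y_e\,e^cLH^\dagger+A\,d^cLR+B\,QLS^\dagger\nonumber\\
&+\tfrac12Z\,QQS+Y_{ud}\,u^cd^cS^\dagger+Y_{ue}\,u^ce^cS+\mathrm{H.c.}
\end{align}
Gauge indices are contracted with $\delta$ and $\epsilon$ tensors, and the first fermion in each term labels the rows of the flavor matrix. Neglecting the EW scale, the potential of these three fields is
\begin{equation}\label{potential}
V=m_S^2|S|^2+m_R^2|R|^2+\left(\mu\,R^\dagger HS+\rho\,\epsilon\,RRS+\mathrm{H.c.}\right)+V_4 ,
\end{equation}
where $V_4$ is an arbitrary gauge invariant quartic polynomial. We choose $\mu>0$ by rephasing $R$. In the notation of \cite{Dogan}, $\mu=\sqrt{5/12}\,|\lambda_{5-10}|v_{24}$, with $v_{24}$ the adjoint expectation value.

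Let $m_>$ and $m_<$ be the larger and the smaller of $m_S$ and $m_R$. We assume $m_<\ge1$ TeV. Three quantities will control the problem:
\begin{equation}\label{defs}
\ell\equiv\frac{m_S-m_R}{\log(m_S/m_R)},\qquad
\xi\equiv\frac{\mu}{2(m_S+m_R)},\qquad
\lambda\equiv\max_{|H|^2+|R|^2+|S|^2=1}V_4 .
\end{equation}
The logarithmic mean $\ell=\int_0^1m_S^{\,u}m_R^{1-u}du$ increases with each mass and satisfies $m_<\le\ell\le m_>$. For the Standard Model (SM) potential alone, $\lambda$ would be the coefficient of $|H|^4$.

We work with the tree-level potential and the one-loop neutrino mass. Couplings are evaluated at the scale $m_>$, with heavier fields integrated out. As in \cite{DFK,Dogan}, logarithms of $m_>/m_<$ are not resummed.

Take $Y_d=\mathrm{diag}(y_d,y_s,y_b)$, and let $A_k$ and $B_k$ be the $k$-th rows of $A$ and $B$, written as column vectors in lepton flavor. With $v=174.1$ GeV, the mass matrix of \cite{AHK,DFK,Dogan} is, up to an overall phase,
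\begin{align}\label{mnu}
\mathcal M^\nu&=\frac{3\mu v^2}{16\pi^2}\,\frac{\log(m_S^2/m_R^2)}{m_S^2-m_R^2}\sum_ky_k\left(A_kB_k^T+B_kA_k^T\right)\nonumber\\
&=\frac{3v^2}{4\pi^2}\,\frac{\xi}{\ell}\sum_ky_k\left(A_kB_k^T+B_kA_k^T\right).
\end{align}
We assume that this loop is the source of the observed masses.

The sum of neutrino masses, $\Sigma$, is the sum of the singular values of $\mathcal M^\nu$. That sum is a norm on matrices, and it equals $|A_k||B_k|$ on the rank one matrix $A_kB_k^T$. The triangle inequality therefore gives
\begin{equation}\label{flavor}
\Sigma\le\frac{3v^2}{2\pi^2}\,\frac{\xi}{\ell}\,a\,b\,y_\Sigma,
\end{equation}
where $a\equiv\max_k|A_k|$, $b\equiv\max_k|B_k|$ and $y_\Sigma\equiv y_d+y_s+y_b$. No assumption about flavor has entered. It remains to bound $\xi$.

\subsection{EW vacuum}\label{vacuum}
Consider the ray on which the only nonzero fields are the neutral component of $H$ and the charge $-1/3$ components of $R$ and $S$ of one common color. Their moduli are $(h,r,s)f$, with
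\begin{equation}\label{ray}
h^2=\frac12,\qquad r^2=\frac{m_S}{2(m_S+m_R)},\qquad s^2=\frac{m_R}{2(m_S+m_R)},
\end{equation}
and their phases make the $\mu$ term negative. The $\rho$ term vanishes by color antisymmetry. Define $m^2\equiv m_Sm_R/2$. Then $h^2+r^2+s^2=1$, $m_R^2r^2+m_S^2s^2=m^2$ and $\mu hrs=\xi m$, so on the ray
\begin{equation}\label{onray}
V\le m^2f^2-2\xi mf^3+\lambda f^4 .
\end{equation}
If $\xi^2>\lambda$, the right side is negative at $f=m/\xi$. A stable vacuum thus requires
\begin{equation}\label{stable}
\xi\le\sqrt\lambda .
\end{equation}

A metastable vacuum is acceptable if it outlives the Universe. Its decay rate per unit volume is of order $m^4e^{-S_b}$, where $S_b$ is the least bounce action \cite{Coleman}. Longevity needs $S_b\gtrsim4\log(m/H_0)$, with $H_0$ the Hubble rate, and this exceeds 400 for $m_<\ge1$ TeV. We impose the customary condition $S_b\ge400$ \cite{KLS}.

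We use the variational characterization of the bounce \cite{CGM,BL}. Let $K$ and $U$ be the gradient and potential parts of the Euclidean action. Then $S_b$ is the infimum of $K^2/(4|U|)$ over configurations that tend to the false vacuum at infinity and have $U<0$. Any trial configuration therefore bounds $S_b$ from above.

Choose $f=f_0\,e^{-x^2/2x_0^2}$ along the ray, with all other fields set to zero. The Gaussian integrals give
\begin{equation}
K=2\pi^2x_0^2f_0^2,\qquad
U\le4\pi^2x_0^4\left(\frac{m^2f_0^2}{4}-\frac{2\xi mf_0^3}{9}+\frac{\lambda f_0^4}{16}\right).
\end{equation}
For $f_0=9m/(4\xi)$ we get $-U\ge(\pi^2/4)\,x_0^4f_0^4\,(64\xi^2/81-\lambda)$. Whenever the last factor is positive,
\begin{equation}\label{bounce}
S_b\le\frac{4\pi^2}{64\xi^2/81-\lambda}\,.
\end{equation}
The masses have dropped out. Since $4\pi^2/400<0.1$, a long-lived vacuum requires
\begin{equation}\label{long}
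\xi\le\frac98\sqrt{\lambda+0.1}\,.
\end{equation}

For comparison, the largest coupling admitted in \cite{Dogan}, $\lambda_{5-10}=\sqrt{4\pi}$, corresponds to $\mu\simeq8.4\times10^{16}$ GeV at $\mgut=1.42\times10^{16}$ GeV. For masses up to $2.5\times10^{15}$ GeV this means $\xi\gtrsim8.4$. Eq.~(\ref{bounce}) then gives $S_b<1$ for every $\lambda\le2\pi$.

\subsection{Leptoquark masses}
Inserting Eq.~(\ref{long}) into Eq.~(\ref{flavor}) yields the general bound
\begin{equation}\label{major}
\boxed{\;\frac{m_S-m_R}{\log(m_S/m_R)}\;\le\;\frac{27}{16\pi^2}\;a\,b\,\sqrt{\lambda+0.1}\;\frac{v^2y_\Sigma}{\Sigma}\;}
\end{equation}
For a stable vacuum, Eq.~(\ref{stable}) gives the stronger form
\begin{equation}\label{majorstable}
\ell\le\frac{3}{2\pi^2}\,a\,b\,\sqrt\lambda\;\frac{v^2y_\Sigma}{\Sigma}\,.
\end{equation}

These bounds leave little room for improvement at given $a$, $b$ and $\lambda$. To see this, set $\rho=0$ and $w^2=|R|^2+|S|^2$, and take
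\begin{equation}
V_4=4\lambda|H|^2w^2+\lambda_H\left(|H|^2-w^2\right)^2,\qquad0\le\lambda_H\le\lambda .
\end{equation}
Its maximum on the unit sphere is $\lambda$, and the Higgs self-coupling $\lambda_H$ may be as small as we wish. By the Cauchy-Schwarz inequality, the mass terms are at least $(m_S+m_R)^2|R|^2|S|^2/w^2$. Their sum with $V_4$ is then at least $4\sqrt\lambda\,(m_S+m_R)|H||R||S|$. Because $|R^\dagger HS|\le|R||H||S|$, we have $V\ge0$ everywhere for $\xi=\sqrt\lambda$.

Next consider a spectrum with one massless neutrino, of either ordering and with any mixing matrix. Write $\mathcal M^\nu=m_1'u_1u_1^T+m_2'u_2u_2^T$ with orthonormal $u_1,u_2$, and define $x_\pm=\sqrt{m_1'}\,u_1\pm i\sqrt{m_2'}\,u_2$. These vectors obey $|x_\pm|^2=\Sigma$ and $x_+x_-^T+x_-x_+^T=2\mathcal M^\nu$. Let the only nonzero rows be $A_b=a\,x_+/\sqrt\Sigma$ and $B_b=b\,x_-/\sqrt\Sigma$. Then Eq.~(\ref{mnu}) reproduces $\mathcal M^\nu$ exactly when $\ell$ equals the right side of Eq.~(\ref{majorstable}) with $y_b$ in place of $y_\Sigma$.

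As $y_\Sigma/y_b\simeq1.02$, Eq.~(\ref{majorstable}) is optimal to 2\%, for every mass ratio. The same example shows that Eq.~(\ref{major}) is within 21\% of the optimum for $\lambda\ge1$.

We now insert numbers. Oscillation data imply $\Sigma>0.058$ eV. Using this low-energy value is conservative, since running neutrino masses are larger at high scales \cite{XZZ}. The SM values in \cite{HZ} are $y_\Sigma=0.0088$ at $10^8$ GeV and $0.0070$ at $10^{12}$ GeV, so we take $y_\Sigma\le0.008$ for $m_>\ge10^{10}$ GeV. The light colored scalars needed for unification strengthen the QCD running, which lowers $y_\Sigma$ further. Eq.~(\ref{major}) becomes
\begin{equation}\label{numeric}
\ell\le7.2\times10^{11}\GeV\times a\,b\,\sqrt{\lambda+0.1}\,.
\end{equation}
In particular,
\begin{equation}\label{first}
a,\,b,\,\lambda\le\sqrt{4\pi}\quad\Longrightarrow\quad m_<\le\ell<1.8\times10^{13}\GeV .
\end{equation}
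Nothing specific to SU(5) has been used so far. Appendix~\ref{several} shows that the lightest leptoquark obeys the same bound when there are arbitrarily many of them.

\section{Perturbativity up to unification}\label{unification}
Couplings as large as $\sqrt{4\pi}$ at the leptoquark scale would leave the perturbative domain long before $\mgut$. We write $\|\cdot\|$ for the largest singular value and $\|Y\|_2^2=\Tr Y^\dagger Y$, so that $a\le\|A\|$ and $b\le\|B\|_2$. We adopt the following conditions, with one-loop running.
\begin{enumerate}
\item[(i)] $5.5\times10^{15}\GeV\le\mgut\le5\times10^{16}\GeV$.
\item[(ii)] At $\mgut$, $\|A\|^2\le4\pi$ and $\lambda\le2\pi$.
\item[(iii)] Between $m_>$ and $\mgut$, the gauge couplings satisfy $g_i^2\le1/2$, and each of the seven Yukawa matrices of $H$ and $S$ in Eq.~(\ref{yukawa}) satisfies $\|Y\|_2^2\le1/2$.
\end{enumerate}
The range in (i) starts at the proton decay limit of \cite{Dogan} and contains all unification scales found there. Condition (iii) holds when the Yukawa sector is close to its GG form. The largest couplings are then $y_t$, with $y_t^2\simeq0.24$ at $10^{12}$ GeV, and its SU(5) partners. The largest gauge coupling, with the sextet of the \textbf{35} at 1 TeV, is $g_3^2\simeq0.46$ at $3\times10^{11}$ GeV.

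From here on we suppose $m_>\ge2.8\times10^{11}$ GeV. Otherwise both masses are already below the absolute limits in Eqs.~(\ref{second}) and (\ref{final}). Let $T\equiv\log(\mgut/m_>)$, so that $T\le12.1$, and let $t$ be the logarithm of the renormalization scale in units of $m_>$.

Appendix~\ref{yukawarun} shows that, whatever the flavor structure,
\begin{equation}\label{riccati}
16\pi^2\frac{d\|A\|^2}{dt}\ge7\|A\|^2\left(\|A\|^2-1\right).
\end{equation}
Hence $\|A\|$ cannot exceed the solution $\bar a$ of the corresponding equation with $\bar a^2=4\pi$ at $\mgut$. At the scale $m_>$,
\begin{equation}\label{abar}
a^2\le\bar a^2=\left[1-\left(1-\frac1{4\pi}\right)e^{-7T/16\pi^2}\right]^{-1}.
\end{equation}
Appendix~\ref{quarticrun} shows that the same function controls the quartic potential:
\begin{equation}\label{lbar}
\lambda\le\bar\lambda\equiv\tfrac12\left(1+\bar a^2\right).
\end{equation}
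Eq.~(\ref{numeric}) now reads
\begin{equation}\label{phi}
\ell\le7.2\times10^{11}\GeV\times\Phi(T)\,b,\qquad\Phi\equiv\sqrt{\tfrac12\,\bar a^2\left(\bar a^2+1.2\right)}\,.
\end{equation}
The function $\Phi$ decreases with $T$. Some values are listed in Table~\ref{table}.

\begin{table}[ht]
\centering
\caption{The functions defined in Eqs.~(\ref{abar}), (\ref{phi}) and (\ref{alphabeta}).}
\label{table}
\begin{tabular}{cccccc}
\hline
$T$&0&2&4&9&12.1\\
\hline
$\bar a^2$&12.566&6.342&4.364&2.615&2.166\\
$\Phi$&9.300&4.890&3.484&2.233&1.909\\
$\alpha$&1&0.900&0.804&0.575&0.439\\
$\beta$&1&1.078&1.159&1.382&1.535\\
\hline
\end{tabular}
\end{table}

Small values of $T$ are inconsistent. We use $b\le1/\sqrt2$ from (iii), together with $m_<\ge1$ TeV.
\begin{itemize}
\item For $T<2$, Eq.~(\ref{phi}) gives $\ell<4.8\times10^{12}$ GeV. But $m_>>7.4\times10^{14}$ GeV, which implies $\ell>2.7\times10^{13}$ GeV.
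\item For $2\le T<4$, it gives $\ell<2.5\times10^{12}$ GeV. But $m_>>10^{14}$ GeV, which implies $\ell>3.9\times10^{12}$ GeV.
\end{itemize}
Therefore $T\ge4$, and
\begin{equation}\label{second}
\ell\le2.52\times10^{12}\GeV\times b<1.8\times10^{12}\GeV .
\end{equation}
This holds for any cutoff.

Among the mass pairs tabulated in \cite{Dogan}, the smallest logarithmic mean is $8.7\times10^{12}$ GeV, at $m_S=9.2\times10^{13}$ GeV and $m_R=2.4\times10^9$ GeV. Under conditions (i)--(iii), all of those scenarios are excluded.

Unification itself is compatible with lighter leptoquarks. The one-loop solution in \cite{Dogan} scales as $\mgut\propto m_S^{-1/127}m_R^{-5/127}$. For $m_S=m_R=3\times10^{11}$ GeV and a 10 TeV sextet, it gives $\mgut\simeq1.2\times10^{16}$ GeV.

\section{Charged fermion masses}\label{charged}
The matrix $B$ is not independent of the charged fermion masses. Let $Y^D$ be the renormalizable coupling ${\bf 10}_F\overline{\bf 5}_F{\bf 5}_H^*$, and let $\widetilde Y^D$ and $\overline Y^D$ multiply its two dimension five corrections. With cutoff $\Lambda$ and $\varepsilon=v_{24}/(\sqrt{30}\Lambda)$, one has at $\mgut$, up to sign conventions \cite{Dogan},
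\begin{align}
\sqrt2\,Y_d&=Y^D-3\varepsilon\widetilde Y^D+2\varepsilon\overline Y^D,\nonumber\\
\sqrt2\,Y_e&=Y^D-3\varepsilon\widetilde Y^D-3\varepsilon\overline Y^D,\\
\sqrt2\,B&=Y^D+2\varepsilon\widetilde Y^D-3\varepsilon\overline Y^D .\nonumber
\end{align}
Relations of this kind are also used in \cite{DS,DMS}. They show that $B$ differs from $Y_e$ only through a dimension five term:
\begin{equation}\label{delta}
\|B-Y_e\|_2=\delta\equiv\sqrt{\frac5{12}}\,\frac{v_{24}}{\Lambda}\,\|\widetilde Y^D\|_2\qquad\text{at }\mgut .
\end{equation}

We cannot simply insert the SM value of $Y_e$ here, because $B$ feeds into $Y_e$ through top loops. Appendix~\ref{yukawarun} takes this into account and proves
\begin{equation}\label{bbound}
\alpha\,b\le\delta+\beta\,\|Y_e(m_>)\|_2 ,
\end{equation}
where, with $\sigma=T/16\pi^2$,
\begin{equation}\label{alphabeta}
\alpha=\cosh\sqrt{22}\,\sigma-\frac{8\sinh\sqrt{22}\,\sigma}{\sqrt{22}},\qquad
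\beta=\cosh\sqrt{22}\,\sigma+\frac{6\sinh\sqrt{22}\,\sigma}{\sqrt{22}} .
\end{equation}
The tau mass gives $\|Y_e(m_>)\|_2\le0.011$ \cite{HZ}.

To combine Eqs.~(\ref{phi}) and (\ref{bbound}) we need the maximum of $\Phi/\alpha$ on $4\le T\le12.1$. Expanding the logarithm of Eq.~(\ref{abar}) shows that $\log\bar a^2$ is a sum of exponentials in $T$ with positive coefficients, and hence convex. Sums and products preserve logarithmic convexity, so $\log\Phi$ is convex too. With primes denoting $\sigma$ derivatives, $\alpha'/\alpha=-5-3\beta/\alpha\le-8$, and so $(\log\alpha)''=22-(\alpha'/\alpha)^2<0$. Thus $\log(\Phi/\alpha)$ is convex and its maximum is at an endpoint. Table~\ref{table} gives $\Phi/\alpha<4.4$ and $\beta<1.54$. We obtain
\begin{equation}\label{third}
\ell\le3.2\times10^{12}\GeV\times(\delta+0.017).
\end{equation}

The model of \cite{Dogan} is defined for $\Lambda\gg\mgut$. For $\Lambda\ge10\,v_{24}$ and $\|\widetilde Y^D\|_2\le\sqrt{4\pi}$ we have $\delta<0.23$, and therefore
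\begin{equation}\label{final}
\boxed{\;m_<\le\ell<8\times10^{11}\GeV\;}
\end{equation}
The two masses cannot both reach $10^{12}$ GeV, so the heavy regime of \cite{DFK} is not available in this model. Since $\ell$ increases with each mass, Eq.~(\ref{final}) also limits the heavier one:
\begin{equation}\label{heavier}
m_><\begin{cases}1.9\times10^{13}\GeV&\text{for }m_<\ge1~\mathrm{TeV},\\ 6.5\times10^{12}\GeV&\text{for }m_<\ge2.1\times10^9\GeV .\end{cases}
\end{equation}

The second line uses the lower limit quoted in \cite{Dogan}, where proton decay is taken to require $m_S\ge2.8\times10^{11}$ GeV and $m_R\ge2.1\times10^9$ GeV. These limits depend on the flavor structure, and the second also depends on $\mu$. Where they apply, they give $\ell>5.6\times10^{10}$ GeV, and this excludes triplet couplings of GG size. Indeed, suppose $b\le0.03$. Eq.~(\ref{second}) gives $\ell<7.6\times10^{10}$ GeV, hence $m_><5\times10^{11}$ GeV and $T>9$. Eq.~(\ref{phi}) then gives $\ell<4.9\times10^{10}$ GeV, a contradiction. The triplet must therefore couple at least three times more strongly than the tau Yukawa coupling, or else the flavor structure must evade the lower limits, as in \cite{DS,DMS}.

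\section{Conclusion}\label{conclusion}
The lifetime of the EW vacuum turns the one-loop neutrino mass into a bound on the logarithmic mean of the leptoquark masses, Eq.~(\ref{major}). The bound holds for arbitrary flavor structure and quartic potential, and an explicit example nearly attains it.

In the SU(5) model with ${\bf 10}_S$ and ${\bf 35}_S$, under conditions (i)--(iii) and with $\Lambda\ge10\,v_{24}$ and $\|\widetilde Y^D\|_2\le\sqrt{4\pi}$, the limit of $2.5\times10^{15}$ GeV falls by a factor of about 3000 for the lighter leptoquark and by at least 130 for the heavier. The \textbf{35} enters only through the gauge couplings, so other scalars without Yukawa couplings could replace it. We assumed no SU(5) relation in the up sector, so dimension five operators there are allowed.

These are leading order statements. Logarithms of $m_>/m_<$ are not resummed, which matters most for the first line of Eq.~(\ref{heavier}). There are also two-loop terms in which $y_b$ is replaced by a top loop. We estimate their relative size as $4y_t\|Z\|b/(16\pi^2y_b)\sim b$, with a further factor $\log(m_R/m_S)$ if $S$ is much the lighter. We have not shown that Eq.~(\ref{final}) is attained, nor that masses close to it are compatible with all nucleon decay searches. A flavor fit in the remaining range, including these corrections, is the natural next step.

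\appendix
\section{One-loop running of Yukawa couplings}\label{yukawarun}
Write the Yukawa terms as $\frac12\psi M(\chi)\psi+\mathrm{H.c.}$, with canonical real scalars $\chi_c$, and let $Y^c=\partial M/\partial\chi_c$. The general one-loop equation is \cite{MV}
\begin{align}
16\pi^2\frac{dY^c}{dt}={}&\tfrac12\left(Y^dY^{d\dagger}Y^c+Y^cY^{d\dagger}Y^d\right)+2Y^dY^{c\dagger}Y^d\nonumber\\
&+Y^d\,\mathrm{Re}\,\Tr Y^{d\dagger}Y^c-3\sum_ig_i^2\{C_i,Y^c\},
\end{align}
where $C_i$ are the quadratic Casimir operators.

The vertex term $2Y^dY^{c\dagger}Y^d$ renormalizes the coupling of a scalar only if the conjugate scalar also appears in Eq.~(\ref{yukawa}). It is therefore absent for $A$. For $B$ it arises from $S$ exchange with an internal $QQ$ pair, and from $H$ exchange with an internal $u^ce^c$ pair. For $Y_e$ it arises from $S$ exchange with an internal $u^cQ$ pair. The gauge contractions of these three diagrams have magnitudes 2, 1 and 3, and the first is negative. Thus
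\begin{align}
16\pi^2\dot A&=(\gamma_R+\gamma_d-G_A)A+A\gamma_L,\label{rgA}\\
16\pi^2\dot B&=(\gamma_S+\gamma_Q-4ZZ^\dagger-G_B)B+B\gamma_L\mp2Y_uY_{ue}^*Y_e,\label{rgB}\\
16\pi^2\dot Y_e&=(\gamma_H+\gamma_e-G_e)Y_e+Y_e\gamma_L\mp6Y_{ue}^TY_u^\dagger B.\label{rgE}
\end{align}
The signs $\mp$ depend on conventions and will not matter. The gauge terms are
\begin{equation*}
G_A=4g_3^2+\tfrac94g_2^2+\tfrac{13}{20}g_1^2,\qquad G_B=4g_3^2+\tfrac92g_2^2+\tfrac12g_1^2,\qquad G_e=\tfrac94(g_2^2+g_1^2).
\end{equation*}
The anomalous dimensions are sums of positive semidefinite terms:
\begin{align*}
\gamma_R&=\|A\|_2^2,\qquad\gamma_d\ge AA^\dagger,\qquad\gamma_L\ge\tfrac32A^\dagger A,\\
\gamma_S&=2\|Z\|_2^2+2\|B\|_2^2+2\|Y_{ud}\|_2^2+\|Y_{ue}\|_2^2,\\
\gamma_Q&=ZZ^\dagger+\tfrac12\left(Y_uY_u^\dagger+Y_dY_d^\dagger+BB^\dagger\right),\\
\gamma_H&=3\|Y_u\|_2^2+3\|Y_d\|_2^2+\|Y_e\|_2^2,\qquad\gamma_e=Y_eY_e^\dagger+\tfrac32Y_{ue}^TY_{ue}^* .
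\end{align*}
The other components of ${\bf 10}_S$ only add positive terms to $\gamma_d$ and $\gamma_L$. As a check, take one generation in the SU(5) limit, $Y_u=Z=Y_{ue}=y$ and $B=Y_e$. With the upper signs, the $y^2$ coefficients in Eqs.~(\ref{rgB}) and (\ref{rgE}) are $3+\frac32-4-2$ and $3+\frac32-6$. They agree, as the symmetry demands.

To prove Eq.~(\ref{riccati}), sandwich Eq.~(\ref{rgA}) between the singular vectors belonging to $\|A\|$. The three anomalous dimensions contribute at least $(1+1+\frac32)\|A\|^3$. Condition (iii) gives $G_A<7/2$, and Eq.~(\ref{riccati}) follows. Derivatives of norms and maxima are understood as right derivatives.

To prove Eq.~(\ref{bbound}), let a dot now denote $d/d\tau$, with $\tau=t/16\pi^2\in[0,\sigma]$. Define $W$ by $\dot W=W\gamma_L$ and $W(0)=1$. Since $\gamma_L\ge0$, we have $\|W^{-1}\|\le1$. The matrices $BW^{-1}$ and $Y_eW^{-1}$ obey Eqs.~(\ref{rgB}) and (\ref{rgE}) with $\gamma_L$ removed.

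Condition (iii) implies
\begin{equation*}
\gamma_S+\gamma_Q-4ZZ^\dagger-G_B\ge-\|Z\|^2-\tfrac92\ge-5,\qquad\gamma_H+\gamma_e\le\tfrac72+\tfrac54<5,
\end{equation*}
as well as $\|Y_u\|\|Y_{ue}\|\le1/2$. Hence $p=\|BW^{-1}\|_2$ and $q=\|Y_eW^{-1}\|_2$ satisfy
\begin{equation}
\dot p\ge-5p-q,\qquad\dot q\le3p+5q .
\end{equation}
The functions in Eq.~(\ref{alphabeta}) solve $\alpha'=-5\alpha-3\beta$ and $\beta'=\alpha+5\beta$ with $\alpha(0)=\beta(0)=1$. Both are positive for $T\le12.1$. Evaluating them at $\sigma-\tau$, we find
\begin{equation}
\frac{d}{d\tau}(\alpha p-\beta q)\ge(5\alpha+3\beta)p-\alpha(5p+q)+(\alpha+5\beta)q-\beta(3p+5q)=0 .
\end{equation}
At $\tau=\sigma$, the combination $\alpha p-\beta q$ equals $p-q\le\|(B-Y_e)W^{-1}\|_2\le\delta$. At $\tau=0$ it equals $\alpha\|B\|_2-\beta\|Y_e\|_2$. Since $b\le\|B\|_2$, Eq.~(\ref{bbound}) follows.

\section{One-loop running of the quartic potential}\label{quarticrun}
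For the full quartic potential the one-loop equation is \cite{MV}
\begin{equation}\label{rgV}
16\pi^2\frac{\partial V_4}{\partial t}=\tfrac12\Tr(V_4'')^2-\Tr(M^\dagger M)^2+\tfrac32\Tr M_V^4+\sum_\phi\Big(\gamma_\phi-3\sum_ig_i^2C_i(\phi)\Big)\,\chi_\phi\!\cdot\!\frac{\partial V_4}{\partial\chi_\phi}.
\end{equation}
Here $V_4''$ is the Hessian, $M_V^2$ is the field dependent gauge boson mass matrix, and $\phi$ runs over the scalar multiplets.

Evaluate Eq.~(\ref{rgV}) at a point where the maximum in Eq.~(\ref{defs}) is reached. The right derivative of $\lambda$ is at least the value of $\partial V_4/\partial t$ there. Within the space of $H$, $R$ and $S$ we have $|\chi|^2=2$ and $\partial V_4/\partial\chi=2\lambda\chi$.

By homogeneity, the Hessian restricted to this space has the eigenvalue $6\lambda$ along $\chi$. By gauge invariance, it has the eigenvalue $2\lambda$ along the gauge orbit. Every nonzero configuration breaks at least three generators, and further scalars only add squares to $\Tr(V_4'')^2$. The first term of Eq.~(\ref{rgV}) is therefore at least $24\lambda^2$.

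For the last term, we use $\sum_\phi\gamma_\phi|\phi|^2=\frac12\Tr M^\dagger M$. The largest Casimir sum is that of $R$, namely $\frac43+\frac34+\frac1{60}=2.1$. With $g_i^2\le1/2$ and $\lambda>0$ we obtain
\begin{equation}\label{lineq}
16\pi^2\frac{d\lambda}{dt}\ge24\lambda^2-12.6\,\lambda+\Tr\!\left[M^\dagger M\left(2\lambda-M^\dagger M\right)\right].
\end{equation}

In a background of $H$ alone, or of $S$ alone, the different Yukawa matrices act on disjoint sets of fermions. Condition (iii) thus gives $\|M\|\le(|H|+|S|)/\sqrt2+\|A\||R|$. By the Cauchy-Schwarz inequality, $\|M\|^2\le1+\bar a^2=2\bar\lambda$ on the unit sphere.

Now suppose that $\lambda>\bar\lambda$ at some scale. The trace in Eq.~(\ref{lineq}) is then nonnegative. Since $\bar a^2>1$,
\begin{equation}
16\pi^2\frac{d\lambda}{dt}\ge24\bar\lambda^2-12.6\,\bar\lambda=6\bar a^4+5.7\,\bar a^2-0.3>\tfrac72\left(\bar a^4-\bar a^2\right)=16\pi^2\frac{d\bar\lambda}{dt}.
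\end{equation}
So $\lambda-\bar\lambda$ grows with the scale.

Thresholds cannot reverse this. Tree-level exchange of a heavy scalar subtracts a square from the low-energy quartic potential, so $\lambda$ can only jump upward as the scale crosses its mass. We would reach $\lambda>\bar\lambda=2\pi+\frac12$ at $\mgut$, contrary to condition (ii). This proves Eq.~(\ref{lbar}).

\section{Several leptoquarks}\label{several}
Keep one Higgs doublet, and allow any number of doublets $R_i$ and fields $S_j$. Each $S_j$ is either a weak singlet or the charge $-1/3$ component of a weak triplet. The masses become diagonal matrices $m_R$ and $m_S$, and $\mu$ becomes a matrix.

The rows $A_k$ and $B_k$ become matrices with one leptoquark index and one lepton index. We set $a=\max_k\|A_k\|_2$ and $b=\max_k\|B_k\|_2$, and define $\lambda$ on the unit sphere of all these scalars. With $D_{R,S}=(z+m_{R,S}^2)^{-1}$, Eq.~(\ref{mnu}) generalizes to
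\begin{equation}
\mathcal M^\nu=\frac{3v^2}{16\pi^2}\sum_ky_k\left(A_k^TNB_k+B_k^TN^TA_k\right),\qquad N=\int_0^\infty dz\,D_R\,\mu\,D_S .
\end{equation}

Apply Section~\ref{vacuum} with $R$ along a vector $\zeta$ and $S$ along a vector $\eta$. Writing $\bar\xi$ for the right side of Eq.~(\ref{long}), we get for all $\zeta$ and $\eta$
\begin{equation}
|\zeta^\dagger\mu\eta|\le2\bar\xi\left(|m_R\zeta|\,|\eta|+|\zeta|\,|m_S\eta|\right).
\end{equation}
Use this under the integral with $D_R\zeta$ and $D_S\eta$. For either set of fields, $\int_0^\infty|mD\zeta|^2dz=|\zeta|^2$ and $\int_0^\infty|D\zeta|^2dz=|m^{-1}\zeta|^2$. The Cauchy-Schwarz inequality then gives
\begin{equation}
|\zeta^\dagger N\eta|\le2\bar\xi\left(|\zeta|\,|m_S^{-1}\eta|+|m_R^{-1}\zeta|\,|\eta|\right),
\end{equation}
so that $\|N\|\le4\bar\xi/m_{\min}$, where $m_{\min}$ is the smallest leptoquark mass.

The singular values of $A_k^TNB_k$ sum to at most $\|A_k\|_2\|N\|\|B_k\|_2$. Hence Eqs.~(\ref{major}), (\ref{numeric}) and (\ref{first}) hold with $\ell$ replaced by $m_{\min}$.

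\begin{thebibliography}{99}
\bibitem{GG} H.~Georgi and S.~L.~Glashow, Phys. Rev. Lett. \textbf{32} (1974) 438.
\bibitem{EG} J.~Ellis and M.~K.~Gaillard, Phys. Lett. B \textbf{88} (1979) 315.
\bibitem{Mahanta} U.~Mahanta, Phys. Rev. D \textbf{62} (2000) 073009.
\bibitem{AHK} D.~Aristizabal Sierra, M.~Hirsch and S.~G.~Kovalenko, Phys. Rev. D \textbf{77} (2008) 055011.
\bibitem{DFK} I.~Dor\v{s}ner, S.~Fajfer and N.~Ko\v{s}nik, arXiv:1701.08322.
\bibitem{Dogan} \c{C}.~Do\u{g}an, arXiv:2502.09333.
\bibitem{DS} I.~Dor\v{s}ner and S.~Saad, arXiv:2404.09021.
\bibitem{DMS} I.~Dor\v{s}ner, M.~Matkovi\'c and S.~Saad, arXiv:2504.16022.
\bibitem{HS} J.~Herrero-Garc\'ia and M.~A.~Schmidt, arXiv:1903.10552.
\bibitem{BGHS} A.~Bas i Beneito, J.~Gargalionis, J.~Herrero-Garc\'ia and M.~A.~Schmidt, arXiv:2503.20928.
\bibitem{FJR} J.-M.~Fr\`ere, D.~R.~T.~Jones and S.~Raby, Nucl. Phys. B \textbf{222} (1983) 11.
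\bibitem{KLS} A.~Kusenko, P.~Langacker and G.~Segr\`e, Phys. Rev. D \textbf{54} (1996) 5824.
\bibitem{BM} K.~S.~Babu and C.~Macesanu, arXiv:hep-ph/0212058.
\bibitem{BF} A.~Barroso and P.~M.~Ferreira, arXiv:hep-ph/0507128.
\bibitem{CMPP} N.~Cabibbo, L.~Maiani, G.~Parisi and R.~Petronzio, Nucl. Phys. B \textbf{158} (1979) 295.
\bibitem{BJK} P.~Bandyopadhyay, S.~Jangid and A.~Karan, arXiv:2111.03872.
\bibitem{Coleman} S.~Coleman, Phys. Rev. D \textbf{15} (1977) 2929.
\bibitem{CGM} S.~Coleman, V.~Glaser and A.~Martin, Commun. Math. Phys. \textbf{58} (1978) 211.
\bibitem{BL} H.~Brezis and E.~H.~Lieb, Commun. Math. Phys. \textbf{96} (1984) 97.
\bibitem{XZZ} Z.-z.~Xing, H.~Zhang and S.~Zhou, arXiv:0712.1419.
\bibitem{HZ} G.-y.~Huang and S.~Zhou, arXiv:2009.04851.
\bibitem{MV} M.~E.~Machacek and M.~T.~Vaughn, Nucl. Phys. B \textbf{236} (1984) 221; \textbf{249} (1985) 70.
\end{thebibliography}
\end{document}
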